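\documentclass[a4paper]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{prob}{Problem}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\e}{\mathrm e}
\newcommand{\ri}{\mathrm i}
\newcommand{\rd}{\mathrm d}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{\Large\bf A Short Proof of Uniqueness in Inverse Source Problems\\
for Evolution Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

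\begin{document}
\maketitle

\begin{abstract}
Kian, Liu and Yamamoto proved that the spatial factor of a separated source in
an evolution equation of order $\al\in(0,2)$ is determined by interior data,
and that for $\al\ne1$ the observation may begin at any time. We give a short
proof which starts from the definition of a weak solution and uses no solution
operators, Mittag-Leffler functions, time-analyticity or parabolic unique
continuation. Apart from textbook analysis, its only input is unique
continuation for elliptic eigenfunctions. One argument covers all orders in
$(0,2)$ and allows a drift and a variable density together. The companion
theorems for piecewise constant orders and for the wave equation are recovered
as well, the latter with the help of Tataru's theorem.

\medskip\noindent{\bf Keywords } Inverse source problem, fractional evolution
equation, uniqueness, Laplace transform, trace formula

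\medskip\noindent{\bf AMS Subject Classifications } 35R11, 35R30, 35B60
\end{abstract}

\section{Introduction}

Consider, in a bounded $C^2$ domain $\Om\subset\R^d$ with $d\ge2$, the operator
\[
\cL f:=-\mathrm{div}(\bm a\nabla f)+\bm b\cdot\nabla f+cf.
\]
Its coefficients are real: $\bm a\in C^1(\overline\Om)$ is a symmetric matrix,
$\bm b\in L^\infty(\Om;\R^d)$, and $c\in L^q(\Om)$ for some $q>d/2$. We suppose
that $\bm a\ge\kappa I$ and $c\ge\kappa$ for a constant $\kappa>0$, and we fix
a density $\rho\in L^\infty(\Om)$ with $\rho\ge\underline\rho>0$. Writing
$\R_+:=(0,\infty)$ and $\partial_t^\al$ for the Caputo derivative of order
$\al\in(0,2]$, we study
\begin{equation}\label{eq}
(\rho\,\partial_t^\al+\cL)u=\mu(t)h(\bm x)\quad\mbox{in }\R_+\times\Om
\end{equation}
with zero initial data and with the homogeneous Dirichlet or conormal Neumann
condition. The source is subject to
\begin{equation}\label{src}
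h\in L^2(\Om),\qquad\mu\in L^1(\R_+)\mbox{ has compact support},\qquad
\mu\not\equiv0\mbox{ in }(0,T_0).
\end{equation}
This is the setting of Kian, Liu and Yamamoto \cite{KLY}, where the symmetry of
$\bm a$ is tacit.

\begin{prob}\label{P}
Let $\om\subset\Om$ be open and nonempty, $T\ge T_0$ and $0\le T_1<T$. Decide
whether
\begin{equation}\label{imp}
u=0\mbox{ in }(T_1,T)\times\om\quad\Longrightarrow\quad h=0\mbox{ in }\Om.
\end{equation}
\end{prob}

Two features make the problem delicate. The factor $\mu$ may vanish to infinite
order or oscillate when it is switched on, so Gronwall's inequality is of no
use. Moreover, the observation may miss the beginning of the process and may
end while the source is still active.

For $T_1=0$, uniqueness for fractional equations was obtained in \cite{JLLY}
when $\mu(0)\ne0$ and in \cite{KSXY} when $\mu$ is supported in $[0,T)$. The
central result of \cite{KLY}, Theorem 2.2 there, removes both conditions and
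admits $T_1>0$. Its proof constructs two solution operators and establishes
the regularity needed for a memory theorem of Kinash and Janno \cite{KJ}. It
then applies the Titchmarsh convolution theorem \cite{Ti}, time-analyticity
and parabolic unique continuation, with a separate treatment of $\al>1$. The
later paper \cite{LY} on singular $\mu$ also passes through Duhamel's
principle, Titchmarsh's theorem and \cite{JLLY}. Other methods for late
observations appear in \cite{JK,Y}, but they require the source to be inactive
during the observation. For non-symmetric homogeneous equations we refer to
\cite{JLPY,LSY}. In \cite{JLPY}, parabolic unique continuation is replaced by
elliptic unique continuation together with Agmon's completeness theorem for
generalized eigenfunctions.

Our purpose is to prove the theorem of \cite{KLY} without any theory of the
forward evolution. We use only the identity $\wh u=\wh\mu W$, where
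$W(p)=(\cL+p^\al\rho)^{-1}h$, and argue as follows.
\begin{enumerate}
\item A binomial series reduces the problem to $T_1=0$.
\item On $\om$, the data force $W$ to decay exponentially in a half-plane. By
the Lax--Milgram theorem $W$ is bounded in a wider sector, so $W=0$ on $\om$.
\item The values of $W$ span an invariant subspace of the resolvent which
contains no eigenfunction. A trace inequality shows that this subspace is zero.
\end{enumerate}
The memory theorem, Titchmarsh's theorem and the completeness theorem are not
quoted. What we need from each of them is proved in a paragraph.

Several of the ideas are known. The first step is a special case of \cite{KJ},
treated by the classical method of moments, and smoothing $\mu$ by a
convolution was used in \cite{LY}. Lemma \ref{decay} is Titchmarsh's theorem in
terms of Laplace transforms. Its proof is a variant of the function-theoretic
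ones such as Ransford's \cite{R}, with a harmonic majorant in place of the
canonical factorization. The second step ends with a form of Watson's
uniqueness theorem. The third shares the strategy of \cite{JLPY} and adapts
Lidskii's idea of proving completeness theorems of Keldysh type by traces (see
\cite[Chapter V]{GK}).

Section \ref{sec-main} lists the quoted facts and states the results, numbered
as in \cite{KLY}. Sections \ref{sec-wave}--\ref{sec-var} contain the proofs.
The proof of the main result, Theorem \ref{t2}, consists of Lemma \ref{decay}
and Section \ref{sec-const}.

\section{Preliminaries and Main Results}\label{sec-main}

Function spaces are complex, and $(\cdot,\cdot)$ and $\|\cdot\|$ refer to
$L^2(\Om)$. Let $V:=H_0^1(\Om)$ in the Dirichlet case and $V:=H^1(\Om)$ in the
Neumann case. By the Sobolev embedding, the forms
\[
Q_0(f,g):=\int_\Om(\bm a\nabla f\cdot\nabla\overline g+cf\overline g)\,\rd\bm x,
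\qquad Q(f,g):=Q_0(f,g)+(\bm b\cdot\nabla f,g)
\]
are bounded on $V$, and $Q_0(f,f)\ge\kappa\|f\|_{H^1}^2$. We write
$\wh f(p):=\int_0^\infty\e^{-pt}f(t)\,\rd t$. The following is
\cite[Definition 2.1]{KLY} in variational form.

\begin{defi}
A function $u$ is a weak solution of \eqref{eq} if, for all large $p>0$, we
have $\e^{-pt}u\in L^1(\R_+;L^2(\Om))$, $\wh u(p)\in V$ and
\begin{equation}\label{weak}
Q(\wh u(p),\vp)+(p^\al\rho\,\wh u(p),\vp)=\wh\mu(p)(h,\vp),\quad\vp\in V.
\end{equation}
\end{defi}

We use three textbook facts, for which see \cite{Ko} and
\cite[Chapter III]{GK}, and elliptic unique continuation.
\begin{enumerate}
\item[(A)] (Paley--Wiener) Let $\e^{-p_1t}f\in L^1(\R_+)$ and $\tau\ge0$. Then
$f=0$ in $(0,\tau)$ if and only if $\wh f(p)=O(\e^{-\tau\re p})$ in
$\re p>p_1$.
\item[(B)] If $F\not\equiv0$ is holomorphic and bounded on $\re\zeta\ge0$, then
$\int_\R(1+r^2)^{-1}\log|F(\ri r)|\,\rd r>-\infty$.
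\item[(C)] (Lidskii) A trace class operator without nonzero eigenvalues has
trace zero.
\item[(D)] Let $D\subset\Om$ be a domain and $m\in L^\infty(D)$. If
$f\in H^1(D)$ solves $(\cL+m)f=0$ in $D$ and vanishes in a nonempty open
subset, then $f=0$.
\end{enumerate}
For bounded $c$, (D) is classical. For $c\in L^q$, see \cite{W,KT} if $d\ge3$.
If $d=2$, apply \cite[Theorem 1]{DZ} in isothermal coordinates, in which
$\bm a$ becomes a scalar $C^1$ function. Theorem \ref{t2} uses (D) only for
eigenfunctions $f$ of $\rho^{-1}\cL$. This much is unavoidable, since it is the
special case $h=\rho f$ of that theorem.

In all statements, $\om\subset\Om$ is open and nonempty, and $u$ is a weak
solution with a source satisfying \eqref{src}. Likewise, $u_1,u_2$ are weak
solutions with sources $\mu_1h_1$, $\mu_2h_2$ satisfying \eqref{src}.

\bigskip{\bf Case 1 } $\al=2$. Here $\dist$ is the distance for the metric
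$\rho\,\bm a^{-1}$.

\begin{thm}\label{t1}
Let $\al=2$, $\bm b=\bm0$, $c\in L^\infty(\Om)$ and
$\rho\in C^1(\overline\Om)$. Then \eqref{imp} holds for $T_1=0$ and
$T\ge T_0+\sup_{\bm x\in\Om}\dist(\bm x,\om)$.
\end{thm}

\begin{coro}\label{c1}
In the setting of Theorem \ref{t1}, if $\mu_1=\mu_2$ and $u_1=u_2$ in
$(0,T)\times\om$, then $h_1=h_2$.
\end{coro}

This case is included for completeness. As in \cite{KLY}, it rests on Tataru's
theorem, and we claim no simplification of that part.

\bigskip{\bf Case 2 } $\al\in(0,2)$ is constant. This is the main result.

\begin{thm}\label{t2}
Let $\al\in(0,2)$, $T\ge T_0$ and $0\le T_1<T$. Then \eqref{imp} holds under
either of the conditions
\begin{enumerate}
\item[\rm(1)] $\al\ne1$ and $h=0$ in $\om$;
\item[\rm(2)] $T_1=0$.
\end{enumerate}
\end{thm}

\begin{coro}\label{c2}
Let $\al\in(0,2)$ and $0\le T_1<T_0\le T$, with $T_1=0$ if $\al=1$. Suppose
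that $\mu_1=\mu_2$ in $(0,T_0)$, $h_1=h_2$ in $\om$ and $h_1\not\equiv0$. Then
\begin{equation}\label{imp2}
u_1=u_2\mbox{ in }(T_1,T)\times\om\quad\Longrightarrow\quad
h_1=h_2\mbox{ in }\Om\ \mbox{ and }\ \mu_1=\mu_2\mbox{ in }(0,T).
\end{equation}
\end{coro}

The corresponding statements in \cite{KLY} also assume $\rho\equiv1$ if
$\al\le1$ and $\bm b=\bm0$ if $\al>1$. Neither restriction is needed here.

\bigskip{\bf Case 3 } $\al$ is piecewise constant. Let $\Om_1,\dots,\Om_N$ be
disjoint Lipschitz subdomains of $\Om$ whose closures cover $\overline\Om$, and
let $\al=\al_\ell\in(0,2)\setminus\{1\}$ in $\Om_\ell$. Let $\cO\subset\Om$ be
a domain which meets $\om$ and contains $\Om\cap\partial\Om_\ell$ for every
$\ell$.

\begin{thm}\label{t3}
If $h=0$ in $\cO$, then \eqref{imp} holds for all $T\ge T_0$ and $0\le T_1<T$.
\end{thm}

\begin{coro}\label{c3}
Suppose that $\mu_1=\mu_2$ in $(0,T_0)$, $h_1=h_2=0$ in $\cO$ and
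$h_1\not\equiv0$. Then \eqref{imp2} holds for $0\le T_1<T_0\le T$.
\end{coro}

In \cite{KLY} the orders must also satisfy
$\max\al_\ell<\min\{1,2\min\al_\ell\}$. Corollary 2.3 there inherits the
hypotheses of Theorem 2.3, which we understand to include $h_i=0$ in $\cO$.

\section{Proof of Theorem \ref{t1} and Corollary \ref{c1}}\label{sec-wave}

The following lemma removes the factor $\mu$ in all three cases.

\begin{lem}\label{decay}
Let $\mu$ satisfy \eqref{src} and let $T\ge T_0$. If $G$ is bounded and
holomorphic in a half-plane $\re p>p_1$ and $\wh\mu G=O(\e^{-T\re p})$ there,
then $G=O(\e^{-\sigma\re p})$ there for some $\sigma>T-T_0$.
\end{lem}

\begin{proof}
Replace $\mu(t)$ and $G(p)$ by small multiples of $\e^{-p_1t}\mu(t)$ and
$G(p+p_1)$. Then $|\wh\mu|\le1$, $|G|\le1$ and $|\wh\mu G|\le\e^{-T\re p}$ for
$\re p>0$, that is,
\begin{equation}\label{sandwich}
\max\{0,\ T\re p+\log|\wh\mu(p)|\}\le\min\{T\re p,\ -\log|G(p)|\}.
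\end{equation}
The left side is subharmonic and the right side is superharmonic. By Perron's
method a harmonic function $H$ lies between them, namely the supremum of all
subharmonic minorants of the right side. As $0\le H\le T\re p$, odd reflection
extends $H$ to a harmonic function of linear growth in the plane. Hence
$H=\sigma\re p$ with $0\le\sigma\le T$, and \eqref{sandwich} splits into
\[
|G(p)|\le\e^{-\sigma\re p},\qquad|\wh\mu(p)|\le\e^{-(T-\sigma)\re p}.
\]
By (A), $\mu$ vanishes in $(0,T-\sigma)$. Thus $T-\sigma<T_0$.
\end{proof}

The rest of this section is not used later. Under the assumptions of Theorem
\ref{t1}, Tataru's theorem \cite{Ta} has the following global form (see
\cite[Theorem 3.16]{KKL}, and \cite{BKL} for $C^1$ coefficients): an $H^1$
solution of $(\rho\,\partial_t^2+\cL)v=0$ in $(-\tau,\tau)\times\Om$ which
vanishes in $(-\tau,\tau)\times\om$ vanishes wherever
$|t|+\dist(\bm x,\om)<\tau$.

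\begin{proof}[Proof of Theorem \ref{t1} and Corollary \ref{c1}]
A slight decrease of $T_0$ preserves \eqref{src}, so we may assume that
$\tau:=T-T_0>\sup_{\bm x}\dist(\bm x,\om)$. Let $v:\R\to V$ be the finite
energy solution of $(\rho\,\partial_t^2+\cL)v=0$ with $v(0)=0$ and
$\partial_tv(0)=h/\rho$. It is bounded and odd in $t$. Since \eqref{weak} is
uniquely solvable, $\wh u=\wh\mu\,\wh v$. For $\psi\in C_0^\infty(\om)$, fact
(A) and Lemma \ref{decay} with $G=(\wh v,\psi)$ give $(v(t),\psi)=0$ for
$0<t<\tau$. Thus $v=0$ in $(-\tau,\tau)\times\om$. By Tataru's theorem $v(t)=0$
for small $|t|$, whence $h=0$. The corollary is the theorem applied to
$u_1-u_2$.
\end{proof}

\section{Proof of Theorem \ref{t2} and Corollary \ref{c2}}\label{sec-const}

We need two lemmas on elliptic problems. With Section \ref{sec-var} in mind, we
allow a variable order in the first and a subdomain in the second.

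\begin{lem}\label{sector}
Let $\al:\Om\to[\al_-,\al_+]\subset(0,2)$ be measurable, and fix
$\theta\in(\frac\pi2,\pi)$ with $\al_+\theta<\pi$. If $p_1>0$ is large, then
for each $p$ in the sector $\Sigma:=\{p\ne p_1:|\arg(p-p_1)|<\theta\}$ there is
a unique $W(p)\in V$ such that
\begin{equation}\label{W}
Q(W(p),\vp)+(p^\al\rho\,W(p),\vp)=(h,\vp),\quad\vp\in V.
\end{equation}
The map $W:\Sigma\to V$ is bounded and holomorphic, and $\wh u=\wh\mu W$ for
$\re p>p_1$.
\end{lem}

\begin{proof}
Put $\gamma:=\cos(\al_+\theta/2)>0$. A point $p=r\e^{\ri\beta}\in\Sigma$ has
$|\beta|<\theta$ and $r\ge p_1\sin\theta$. Since $|\al-\al_+/2|\le\al_+/2$, for
large $p_1$ we obtain
\begin{align*}
\re\Big[\e^{-\ri\al_+\beta/2}\big(Q(f,f)+(p^\al\rho f,f)\big)\Big]
&\ge\gamma\kappa\|f\|_{H^1}^2+\gamma\underline\rho\,r^{\al_-}\|f\|^2
-\|\bm b\|_\infty\|\nabla f\|\|f\|\\
&\ge\tfrac12\gamma\kappa\|f\|_{H^1}^2.
\end{align*}
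By the Lax--Milgram theorem, the holomorphic family
$\cL+p^\al\rho:V\to V^*$ has a uniformly bounded inverse, which is then
holomorphic. The identity $\wh u=\wh\mu W$ follows from \eqref{weak} for real
$p$ and extends by analyticity.
\end{proof}

For a domain $D\subset\Om$, set
$V_D:=\{f\in V:f=0\mbox{ a.e.\ in }\Om\setminus D\}$, so that $V_\Om=V$.

\begin{lem}\label{trace}
Let $\om\subset D$ be open and nonempty. Suppose that for each large $z>0$
there is $w_z\in V_D$ which vanishes in $\om$ and satisfies
\begin{equation}\label{wz}
Q(w_z,\vp)+z(\rho w_z,\vp)=(h,\vp),\quad\vp\in V_D.
\end{equation}
Then $h=0$ in $D$.
\end{lem}

\begin{proof}
Give $V_D$ the equivalent inner product
$\langle f,g\rangle:=Q_0(f,g)+\la(\rho f,g)$. The form
$(\bm b\cdot\nabla f,g)$ then has norm at most
$\ve:=\|\bm b\|_\infty(\kappa\underline\rho\la)^{-1/2}$. Fix $\la>0$ so large
that $d\,2^d\ve<1$ and \eqref{wz} holds for $z\ge\la$. The Lax--Milgram theorem
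defines a bounded operator $K$ on $V_D$ by
\begin{equation}\label{K}
Q(Kf,\vp)+\la(\rho Kf,\vp)=(\rho f,\vp),\quad\vp\in V_D.
\end{equation}
By \eqref{wz} we have $w_\la-w_z=(z-\la)Kw_z$, and in particular $w_z\to w_\la$
as $z\downarrow\la$. Hence the closed span $Y$ of $\{w_z:z>\la\}$ contains
$w_\la$ and is invariant under $K$. From now on we restrict $K$ to $Y$. If
$f\in Y$ and $Kf=\nu f$ with $\nu\ne0$, then $(\cL+(\la-\nu^{-1})\rho)f=0$ in
$D$ and $f=0$ in $\om$, so $f=0$ by (D). Thus $K$, and with it $K^d$, has no
nonzero eigenvalue.

Define operators $B,S$ on $Y$ by
\[
\langle Bf,g\rangle=(\rho f,g),\qquad
\langle Sf,g\rangle=(\bm b\cdot\nabla f,g),\qquad f,g\in Y.
\]
Then \eqref{K} gives $(1+S)K=B$. The operator $B$ is positive, injective and
compact. By min-max comparison with the Neumann Laplacian in $\Om$, its
eigenvalues are $O(n^{-2/d})$, so its Schatten norm $\|B\|_d=(\tr B^d)^{1/d}$
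is finite. As $S$ has norm at most $\ve<\frac12$, we get
$\|K\|_d\le2\|B\|_d$ and $\|B-K\|_d=\|SK\|_d\le2\ve\|B\|_d$. In particular
$K^d$ is of trace class, and $\tr K^d=0$ by (C). H\"older's inequality for
Schatten norms now yields
\[
\|B\|_d^d=\tr(B^d-K^d)=\sum_{j=0}^{d-1}\tr\big(B^j(B-K)K^{d-1-j}\big)
\le d\,2^d\ve\,\|B\|_d^d.
\]
Therefore $B=0$, which means that $Y=\{0\}$. By \eqref{wz}, $h=0$ in $D$.
\end{proof}

If $\bm b=\bm0$, the trace is not needed: $K=B$ is then compact and
self-adjoint without nonzero eigenvalues, and so it vanishes.

\begin{proof}[Proof of Theorem \ref{t2}]
Let $u=0$ in $(T_1,T)\times\om$.

\medskip{\bf Step 1 } We reduce case (1) to case (2). Take a nonnegative
$\eta\in C_0^\infty(0,\ve)$ of integral one. For small $\ve$, the hypotheses
are preserved if $u,\mu,T_1$ are replaced by $\eta*u$, $\eta*\mu$, $T_1+\ve$,
and $h$ is unchanged. So we may assume that $\mu\in C_0^\infty(\R_+)$. Then
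$\wh u=\wh\mu W=O(|p|^{-2})$ in $V$, and by Laplace inversion $u$ is a
continuous $V$-valued function of at most exponential growth.

For $\psi\in C_0^\infty(\om)$, put $f(t):=(\rho u(t),\psi)$ and
$g(t):=-Q(u(t),\psi)$. Since $(h,\psi)=0$, equation \eqref{weak} reads
$\wh f=p^{-\al}\wh g$, that is,
\begin{equation}\label{abel}
\Gamma(\al)f(t)=\int_0^t(t-s)^{\al-1}g(s)\,\rd s.
\end{equation}
Both $f$ and $g$ vanish in $(T_1,T)$. Hence, for $t$ in this interval,
\[
0=\int_0^{T_1}\Big(1-\frac st\Big)^{\al-1}g(s)\,\rd s
=\sum_{k=0}^\infty\binom{\al-1}k(-t)^{-k}\int_0^{T_1}s^kg(s)\,\rd s.
\]
This power series in $1/t$ vanishes on an interval, so its coefficients are
zero. None of the binomial coefficients is zero, because $\al$ is not an
integer. Thus all moments of $g$ on $(0,T_1)$ vanish, and $g=0$ in $(0,T)$. By
\eqref{abel} the same is true of $f$. As $\psi$ is arbitrary, $u=0$ in
$(0,T)\times\om$.

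\medskip{\bf Step 2 } We show that $u=0$ in $(0,T)\times\om$ implies $W(p)=0$
in $\om$ for all $p\in\Sigma$. Let $\psi\in C_0^\infty(\om)$ and
$G:=(W,\psi)$. By (A), $\wh\mu G=(\wh u,\psi)=O(\e^{-T\re p})$ for $\re p>p_1$.
Lemma \ref{decay} gives $G=O(\e^{-\sigma\re p})$ there, with $\sigma>0$.

Now tilt the half-plane by an angle $\delta\in(0,\theta-\frac\pi2)$. By Lemma
\ref{sector}, $F(\zeta):=G(p_1+1+\e^{\ri\delta}\zeta)$ is holomorphic and
bounded on $\re\zeta\ge0$, while
\[
\log|F(-\ri r)|\le C-\sigma r\sin\delta,\quad r>0.
\]
The integral in (B) diverges to $-\infty$. Hence $F\equiv0$ and $G\equiv0$.

\medskip{\bf Step 3 } Lemma \ref{trace} with $D=\Om$ and $w_z=W(z^{1/\al})$
gives $h=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c2}]
For small $\ve$, convolution with $\eta$ preserves the hypotheses, with
$T_1+\ve$ in place of $T_1$ if $T_1>0$, and the conclusion survives the limit
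$\ve\to0$. So let $\mu_1,\mu_2\in C_0^\infty(\R_+)$, and let $W_2$ solve
\eqref{W} with $h=h_2$. Then
\[
(\wh\mu_1-\wh\mu_2)W_2=O(|p|^{-2}\e^{-T_0\re p}),\quad\re p>p_1.
\]
The inverse Laplace transform $y$ of this function is a weak solution with
source $(\mu_1-\mu_2)h_2$, and $y(t)=0$ for $t<T_0$. Consequently $u_1-u_2-y$
has source $\mu_1(h_1-h_2)$ and vanishes in $(T_1,T_0)\times\om$. Theorem
\ref{t2} gives $h_1=h_2$, and then $y=u_1-u_2$ by Lemma \ref{sector}. It
follows that $y=0$ in $(0,T)\times\om$. Since $h_2\not\equiv0$, case (2) of
Theorem \ref{t2}, with $T$ in the role of $T_0$, forces $\mu_1-\mu_2=0$ in
$(0,T)$.
\end{proof}

\section{Proof of Theorem \ref{t3} and Corollary \ref{c3}}\label{sec-var}

\begin{proof}[Proof of Theorem \ref{t3}]
Shrink $\om$ so that it lies in $\cO$ and in one of the $\Om_\ell$. Steps 1 and
2 above require the order to be constant only in $\om$, so $W(p)=0$ in $\om$
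for $p>p_1$. Since $h=0$ in $\cO$, fact (D) gives $W(p)=0$ in $\cO$.

Fix any $\ell$ and let $D:=\Om_\ell$. Near each point of $\Om$, the function
$1_DW(p)$ equals either $W(p)$ or $0$, because $\Om\cap\partial D\subset\cO$.
Hence it lies in $H^1(\Om)$ and has gradient $1_D\nabla W(p)$. Being dominated
by $|W(p)|$, it lies in $H_0^1(\Om)$ whenever $W(p)$ does. Therefore
\[
w_z:=1_DW(z^{1/\al_\ell})\in V_D.
\]
Every $\vp\in V_D$ vanishes a.e.\ outside $D$ together with its gradient, so
\eqref{W} implies \eqref{wz}. Finally, $w_z$ vanishes in $D\cap\cO$. This set is
nonempty, since either $D=\Om$ or $\cO$ contains a point of $\partial D$. By
Lemma \ref{trace}, $h=0$ in each $\Om_\ell$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c3}]
Both $h_1-h_2$ and $h_2$ vanish in $\cO$. The proof of Corollary \ref{c2}
therefore applies with Theorem \ref{t3} in place of Theorem \ref{t2}.
\end{proof}

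\end{document}
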